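# Long time behavior of dissipative particle dynamics in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the convergence to equilibrium of dissipative particle dynamics (DPD), a system of stochastic differential equations in which friction and noise act only between nearby particles. To our knowledge, its ergodicity was known only in dimension one and at high density. We show that in every dimension $d\ge2$, and for general potentials, the states that ever feel the thermostat form a single ergodic component, on which the law converges in total variation. It follows that DPD with short-range forces is ergodic at every density, and that ergodicity for all potentials is equivalent to a sphere packing condition. For bounded forces and an arbitrarily small transverse friction, the same packing threshold governs exponential convergence.

The proof combines Harris' theorem, a minoration obtained from finitely many degenerate kicks, and a perturbation argument whose small parameter is the inverse speed of the particles.

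## 1 Introduction

Dissipative particle dynamics [HK92, EW95] is a standard method for simulating complex fluids and soft matter [GW97, EW17]. Unlike Langevin dynamics it conserves momentum, because friction and noise act only on the relative velocities of nearby particles. Simulations replace Gibbs averages by time averages, which presupposes that the dynamics is ergodic.

The invariance of the Gibbs measure goes back to [EW95], and a formal $H$-theorem is given in [MBE97]. Ergodicity is more delicate: each pair carries a noise of rank one, this noise switches off when the pair separates, and the coefficients are not smooth. The usual results on Langevin equations [MSH02] therefore do not apply. Shardlow and Yan [SY06] proved geometric ergodicity in dimension one, at high density. The lack of a result in higher dimensions is pointed out in the numerical literature (see e.g. [LS15, Sto17]), and we know of no later one. In this work, we settle the question of ergodicity in all dimensions $d\ge2$ and at all densities.

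### 1.1 The model

We consider $N\ge2$ particles in the box $\mathbb T=(\mathbb R/L\mathbb Z)^d$, with $d\ge2$ and $L>2$. The masses, the temperature and the range of the thermostat are equal to $1$. By Galilean invariance, we may take the total momentum to be zero and consider positions modulo translations. The state space is
$$E=\mathcal Q\times\mathcal P,\qquad \mathcal Q=\mathbb T^N/\mathbb T,\qquad \mathcal P=\Big\{p\in(\mathbb R^d)^N:\ \sum_ip_i=0\Big\},$$
and has dimension $D=2d(N-1)$. We write $q_{ij}\in\mathbb R^d$ for a shortest representative of $q_i-q_j$, and
$$r_{ij}=|q_{ij}|,\qquad e_{ij}=q_{ij}/r_{ij},\qquad p_{ij}=p_i-p_j.$$
For $y\in\mathbb R^d$, the vector $\iota_{ij}y\in\mathcal P$ has $i$-th component $y$, $j$-th component $-y$, and no other nonzero component. A *collision* is a configuration in which some $r_{ij}$ vanishes.

The process $Z_t=(q_t,p_t)$ solves
$$dq=p\,dt,\qquad dp=-\nabla U(q)\,dt-\sum_{i<j}\sigma_{ij}\sigma_{ij}^\top p\,dt+\sqrt2\sum_{i<j}\sigma_{ij}\,dW_{ij},\tag{1}$$
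where the $W_{ij}$ are independent Brownian motions in $\mathbb R^d$ and
$$\sigma_{ij}(q)=\omega(r_{ij})\,\iota_{ij}\big[e_{ij}e_{ij}^\top+\kappa\,(I-e_{ij}e_{ij}^\top)\big],\qquad\kappa\ge0 .$$
The model has three ingredients.

(*i*) The potential $U$ generates the conservative forces.

(*ii*) The weight $\omega$, which includes the friction constant, vanishes on $[1,\infty)$. The thermostat therefore acts only in the open set
$$\mathcal I=\{(q,p)\in E:\ r_{ij}<1\text{ for some pair}\}.$$

(*iii*) The parameter $\kappa$ measures the transverse friction. The usual DPD is the case $\kappa=0$, in which friction and noise act only along $e_{ij}$.

The Gibbs measure is the probability measure $\mu\propto e^{-|p|^2/2-U(q)}\,dq\,dp$.

### 1.2 Motivation

#### 1.2.1 Soft particles

The standard DPD fluid [GW97] corresponds to
$$\kappa=0,\qquad\omega(r)=\sqrt\gamma\,(1-r)_+,\qquad U=\sum_{i<j}\frac{a_{ij}}2(1-r_{ij})_+^2 .\tag{2}$$
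Its coefficients have a kink at $r_{ij}=1$ and are discontinuous at collisions. We call a potential *short-range* if, as here, $\nabla U=0$ outside $\mathcal I$.

#### 1.2.2 Thermostats for molecular dynamics

Eq. (1) is also used as a thermostat for singular potentials of Lennard-Jones type [SDK03], whose range may exceed that of $\omega$. A transverse friction $\kappa>0$ is sometimes added to tune the viscosity [JPK08]. We will see that forces of longer range can destroy ergodicity at low density, but never at high density.

### 1.3 Assumptions and main results

The main result is the convergence to equilibrium for general potentials (**Theorem 2**). It rests on an almost everywhere well-posedness statement (**Theorem 1**). It leads to a sharp criterion for ergodicity (**Theorem 3**) and to a dichotomy for the rate (**Theorem 4**).

**Assumption 1.** The weight $\omega$ is Lipschitz, positive on $[0,1)$ and zero on $[1,\infty)$. The potential $U$ is bounded below, and it is $\mathcal C^1$ with locally Lipschitz gradient away from collisions.

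This covers both examples above. Note that $\mu$ and the Lebesgue measure have the same null sets.

**Theorem 1** (Well-posedness). *Grant Assumption 1. For almost every initial state, (1) has a unique global solution, which almost surely has no collision. The measure $\mu$ is invariant.*

We denote the transition kernel by $P_t(z,\cdot)$, solutions being killed at collisions. It defines a strongly continuous contraction semigroup on $L^2(\mu)$.

Outside $\mathcal I$, Eq. (1) reduces to Hamilton's equations. Let $E_0$ be the set of states whose Hamiltonian trajectory stays outside $\mathcal I$ for all $t\ge0$. These states never feel the thermostat. We put $E_+=E\setminus E_0$ and $\mu_+=\mu(\,\cdot\,|E_+)$.

**Theorem 2** (Convergence to equilibrium). *Grant Assumption 1 and let $\kappa\ge0$. The measure $\mu_+$ is invariant and ergodic, and for almost every $z\in E_+$,*
$$\|P_t(z,\cdot)-\mu_+\|_{\mathrm{TV}}\xrightarrow[t\to\infty]{}0 .$$

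By Birkhoff's theorem, time averages of integrable observables then converge to their $\mu_+$-averages. The words "almost every" cannot be removed. For instance, in the model (2), particles lying and moving in a common coordinate hyperplane never leave it.

To decide whether $\mu_+=\mu$, we introduce the packing diameter
$$r_N=\max_{q\in\mathcal Q}\ \min_{i<j}r_{ij}.$$

**Theorem 3** (Ergodicity). *Grant Assumption 1 and let $\kappa\ge0$.*

1. *If $U$ is short-range, then $\mu_+=\mu$, for every $N$ and $L$.*
2. *If $r_N\le1$, then $\mu_+=\mu$, for every $U$.*
3. *If $r_N>1$, there is a smooth repulsive pair potential for which $\mu$ is not ergodic.*

In particular, the standard fluid (2) is always ergodic. A comparison of volumes shows that, for $d=3$, we have $r_N<1$ as soon as $N/L^3>6/\pi$. The customary density is $N/L^3=3$.

For the exponential rate we need bounded forces.

**Assumption 2.** We have $U=U_0+\sum_{i<j}V_{ij}(r_{ij})$, where $U_0$ is smooth on $\mathcal Q$ and the $\mathcal C^1$ functions $V_{ij}$ vanish on $[1,\infty)$ and satisfy $|V_{ij}'|\le C\omega$.

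The weight and potential in (2) satisfy this assumption. Below, $\|\cdot\|$ is the norm of $L^2(\mu)$, and $L^2_0$ is the subspace of functions of mean zero.

**Theorem 4** (Rate of convergence). *Grant Assumption 1.*

1. *Suppose that $r_N<1$, that $\kappa>0$, and that Assumption 2 holds. There exist $C,\lambda>0$ and an almost everywhere finite function $C(z)$ such that, for all $f\in L^2_0$ and $t\ge0$,*
$$\|P_tf\|\le Ce^{-\lambda t}\|f\|,\qquad\|P_t(z,\cdot)-\mu\|_{\mathrm{TV}}\le C(z)e^{-\lambda t}.$$
2. *Suppose that $r_N>1$, that $\kappa\ge0$, and that $U$ is short-range. Then $P_t$ has norm $1$ on $L^2_0$ for every $t$, and there is $c>0$ such that*
$$\int\|P_t(z,\cdot)-\mu\|_{\mathrm{TV}}\,\mu(dz)\ge c\,t^{-d(N-1)},\qquad t\ge1 .$$

In dimension one the transverse friction plays no role, so the first point is a counterpart of [SY06] in higher dimensions. We do not obtain an exponential rate for $\kappa=0$ and $d\ge2$. In that case we prove convergence without a rate, and the rate at high density remains open.

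### 1.4 Discussion of the methods

Our strategy comes from the work of Fonte and Schmutz [FS21] on a neuronal population equation with degenerate jumps. They follow two jumps along the characteristics and obtain a Doeblin minoration by a change of variable. They then apply Harris' theorem to the non-interacting system and treat weak interactions as a perturbation. Here the jumps are replaced by $D$ kicks between pairs of particles, and the change of variables goes from the kick amplitudes to the final state.

Our model has no small coupling constant. However, the noise can accelerate the particles to any speed, and at high speed every potential is a small perturbation of free flight. This is why Theorem 2 needs no smallness assumption.

Neglecting a drift by using large controls is classical (see [GHM18]), and so is the use of a topological argument to make controllability robust [AS05]. Since the coefficients have kinks, we use the area formula for Sobolev maps in place of Hörmander's theorem. The proof of Theorem 4 is a compactness argument. It is close in spirit to the geometric criteria for degenerate linear Boltzmann equations of [BS13, HL15].

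### 1.5 Plan of the paper

**Section 2** contains the proof of Theorem 1. In **Section 3** we study the effect of kicks on free flight. In **Section 4** we transfer these results to (1) and prove Theorems 2 and 3. Theorem 4 is proved in **Section 5**.

## 2 Well-posedness

*Proof of Theorem 1.* By cutting off near collisions and mollifying, we choose:

- smooth potentials $U^n$, uniformly bounded below, that converge to $U$ in $\mathcal C^1$ on compact collision-free sets;
- smooth, uniformly bounded weights $\omega^n$, compactly supported in $(0,L/2)$, that converge to $\omega$ locally uniformly on $(0,\infty)$.

The corresponding equation has smooth coefficients with linear growth, hence global solutions $Z^n$. Its Gibbs measure $\mu^n$ is invariant [EW95]. The densities of the $\mu^n$ are bounded by $Ce^{-|p|^2/2}$, and $\mu^n\to\mu$ in total variation.

Where all $r_{ij}\ge\delta>0$, the coefficients of (1) are locally Lipschitz with linear growth. Hence (1) has a unique solution $Z$ up to the first collision. Moreover, $Z^n\to Z$ in probability, locally uniformly in time, as long as $Z$ stays in such a region.

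A path that reaches $r_{ij}\le\delta$ before time $t$ either starts in $\{r_{ij}\le2\delta\}$ or satisfies
$$\int_0^t|p_{ij}|\,\mathbf 1_{r_{ij}\le2\delta}\,ds\ge\delta.$$
For the stationary process $Z^n$, the expectation of this integral is at most $Ct\delta^d$. So the probability of reaching $r_{ij}\le\delta$ before time $t$ is at most $C_t\delta^{d-1}$, uniformly in $n$.

Letting $n\to\infty$, the same bound holds for the probability that $Z$, started from $\mu$, reaches $r_{ij}\le\delta/2$. Since $d\ge2$, there is almost surely no collision. Thus $Z^n_t\to Z_t$ in probability for almost every initial state, and the invariance passes to the limit. ∎

## 3 Kicks in the force-free case

Put $c_{ij}(q)=\omega(r_{ij})\iota_{ij}e_{ij}=\sigma_{ij}e_{ij}$. A *control* is a family $u=(u_{ij})$ of bounded, piecewise constant, real functions of time. In this section we consider
$$\dot q=p,\qquad\dot p=\sum_{i<j}u_{ij}(t)\,c_{ij}(q).\tag{3}$$
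Trajectories are lifted to the covering space $\mathcal P\times\mathcal P\simeq\mathbb R^D$ when convenient, and $|A|$ denotes Lebesgue measure.

We call $y\in\mathbb R^d$ *irrational* if its coordinates are rationally independent. By Kronecker's theorem, every point of $\mathbb T$ is then a limit point of $ty$ as $t\to\infty$.

**Definition.** A state $(q,p)$ is *nonresonant* if the half-line $q+tp$, $t\ge0$, is collision-free and there is an index $i$ such that $p_{il}$ is irrational for all $l\ne i$.

Since $d\ge2$, almost every state is nonresonant.

**Lemma 1** (Change of variables). *Let $z_0$ be nonresonant. There exist $T>0$, controls $u^1,\dots,u^D$, an invertible matrix $M$ and a radius $\varrho>0$ with the following properties. Let $G=\{g\in\mathbb R^D:|g|\le\varrho\}$. For $g\in G$, the solution of (3) from $z_0$ with control $u^g=\sum_kg_ku^k$ is collision-free on $[0,T]$, and its endpoint $\Psi(g)$ satisfies*
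$$\big|M^{-1}(\Psi(g)-\Psi(0))-g\big|\le\varrho/8.\tag{4}$$
*Moreover, if $\Xi:G\to\mathbb R^D$ is continuous and*
$$\big|M^{-1}(\Xi(g)-\Psi(0))-g\big|\le\varrho/2\quad\text{on }G,\tag{5}$$
*then $\Xi(G)$ contains the open set $B=\Psi(0)+M\{|y|<\varrho/2\}$.*

*Proof.* **Step 1.** Write $z_0=(q,p)$ and $q(t)=q+tp$. We claim that the vectors
$$\big(-t\,c_{il}(q(t)),\ c_{il}(q(t))\big),\qquad t>0,\quad l\ne i,$$
span $\mathcal P\times\mathcal P$. Let $(\xi,\eta)$ be orthogonal to all of them. Then
$$(\eta_{il}-t\xi_{il})\cdot q_{il}(t)=0\qquad\text{whenever }r_{il}(t)<1,$$
where $\xi_{il}=\xi_i-\xi_l$ and $\eta_{il}=\eta_i-\eta_l$. Any $x$ with $|x|<1$ is the limit of $q_{il}(t_n)$ for some $t_n\to\infty$. Dividing by $t_n$ gives $\xi_{il}\cdot x=0$, so $\xi_{il}=0$. The same limit then gives $\eta_{il}=0$. This holds for all $l\neq i$, so $\xi=\eta=0$.

**Step 2.** Select $D$ of these vectors that form a basis. Let $t_k$ and $l_k$ be the corresponding times and indices, and take $T>\max_kt_k$. Let $u^k$ act only on the pair $(i,l_k)$, with value $\tau^{-1}\mathbf 1_{[t_k,t_k+\tau]}$.

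The fields $c_{ij}$ are Lipschitz near the free trajectory, so $\Psi(g)=\Psi(0)+Mg+O(|g|^2)$. The $k$-th column of $M$ is
$$\frac1\tau\int_{t_k}^{t_k+\tau}\big((T-t)\,c_{il_k}(q(t)),\ c_{il_k}(q(t))\big)\,dt .$$
As $\tau\to0$, these columns tend to the images of our basis under the invertible map $(x,y)\mapsto(x+Ty,y)$. We fix $\tau$ so small that $M$ is invertible. We then take $\varrho$ so small that the trajectories are collision-free, that (4) holds, and that $B$ projects injectively into $E$.

Finally, assume (5) and let $|y|<\varrho/2$. The map $g\mapsto y+g-M^{-1}(\Xi(g)-\Psi(0))$ sends $G$ into itself. By Brouwer's theorem it has a fixed point, at which $\Xi(g)=\Psi(0)+My$. ∎

The next lemma shows that a single interacting pair suffices to steer the whole system.

**Lemma 2** (Accessibility). *Let $O\subset E$ be open and nonempty. For almost every $q$ such that $(q,0)\in\mathcal I$, some collision-free solution of (3) leads from $(q,0)$ into $O$.*

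*Proof.* **Step 1.** We first show that $O$ can be reached from almost every state.

A *kick* is a map $(q,p)\mapsto(q,p+s\,\iota_{ij}e_{ij})$, defined where $0<r_{ij}<1$. An *itinerary* is a finite composition of kicks with rational $s$ and of free flights of rational duration. There are countably many itineraries, and each is injective and preserves Lebesgue measure on its domain. For almost every state, the forward free flight is collision-free and dense in $\mathcal Q$. Hence, for almost every initial state, the endpoints of all itineraries have this property.

Start from such an initial state. Given a pair $(i,j)$ and $y\ne0$, a flight brings $q_{ij}$ arbitrarily close to $y/(2|y|)$. A kick then adds to $p$ a vector arbitrarily close to $\iota_{ij}y$. These vectors span $\mathcal P$, so finitely many such moves bring $p$ close to any target. A last flight does the same for $q$.

We have found a collision-free itinerary ending in $O$. Replacing each kick by a sufficiently short pulse of the control $u_{ij}$ gives a collision-free solution of (3) ending in $O$.

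**Step 2.** Suppose that $r_{ij}<1$. For almost every such $q$, the vector $e=e_{ij}$ is irrational and the half-line $q+t\,\iota_{ij}e$, $t\ge0$, is collision-free. A short pulse of $u_{ij}$ takes $(q,0)$ to a point of this half-line, with velocity $p=s\,\iota_{ij}e$ for some $s>0$.

Each $p_{il}$ equals $se$ or $2se$, so this state is nonresonant. By Lemma 1 with $\Xi=\Psi$, a nonempty open set can be reached from it. This set contains a state to which Step 1 applies. ∎

## 4 Convergence for arbitrary potentials

### 4.1 The high-speed perturbation argument

For $\varepsilon>0$ and $A\subset E$, put $A_\varepsilon=\{(q,p/\varepsilon):(q,p)\in A\}$. The rescaled process $(q_{\varepsilon t},\varepsilon p_{\varepsilon t})$ solves, with $u=0$ and new Brownian motions,
$$dq=p\,dt,\qquad dp=\Big(\sum u_{ij}c_{ij}-\varepsilon^2\nabla U-\varepsilon\sum\sigma_{ij}\sigma_{ij}^\top p\Big)dt+\sqrt2\,\varepsilon^{3/2}\sum\sigma_{ij}\,dW_{ij}.\tag{6}$$
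For $\varepsilon=0$, this is Eq. (3).

We will use (6) only inside a compact collision-free set $K$. We multiply the coefficients of the momentum equation by a smooth cutoff that equals $1$ on $K$ and has compact collision-free support. All coefficients are then globally Lipschitz. Let $Y^{\varepsilon,z,u}$ be the resulting solution started from $z$.

The Burkholder–Davis–Gundy inequality and Grönwall's lemma give, for $m\ge2$, $\varepsilon\le1$ and uniformly bounded controls,
$$\mathbb E\sup_{t\le T}\big|Y_t^{\varepsilon,z,u}-Y_t^{\varepsilon,z',u'}\big|^m\le C\big(|z-z'|+\|u-u'\|_\infty\big)^m,\tag{7}$$
$$\mathbb E\sup_{t\le T}\big|Y_t^{\varepsilon,z,u}-Y_t^{0,z,u}\big|^m\le C\varepsilon^m.\tag{8}$$
Since $c_{ij}=\sigma_{ij}e_{ij}$, adding the control amounts to adding a bounded drift to the $W_{ij}$. By Girsanov's theorem and the Cauchy–Schwarz inequality, for every measurable set $\mathcal A$ of paths on $[0,T]$,
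$$\mathbb P(Y^{\varepsilon,z,u}\in\mathcal A)\le C_\varepsilon\,\mathbb P(Y^{\varepsilon,z,0}\in\mathcal A)^{1/2}.\tag{9}$$

We now fix a nonresonant state $z_0\in\mathcal I$, and take $T$, $G$, $u^g$ and $B$ from Lemma 1.

**Lemma 3** (Minoration). *There exist an open set $O$ with $z_0\in O\subset\mathcal I$, and $\varepsilon_0>0$, with the following property. For each $\varepsilon\le\varepsilon_0$ there is $c_\varepsilon>0$ such that*
$$P_{\varepsilon T}(z,A)\ge c_\varepsilon|A|^4\qquad\text{for all }z\in O_\varepsilon\text{ and all Borel sets }A\subset B_\varepsilon .\tag{10}$$

*Proof.* We work in the rescaled variables. Let $K$ be a compact collision-free neighborhood of the trajectories of Lemma 1. For $z$ close to $z_0$, put $Y^g=Y^{\varepsilon,z,u^g}$ and $\Xi(g)=Y^g_T$.

**Step 1.** We apply (7) with $m=2D$, for $g$ in a ball slightly larger than $G$. By Kolmogorov's criterion, $g\mapsto Y^g$ has a continuous version. Its Hölder seminorm, of a fixed exponent, is bounded in $L^m$ uniformly in $z$ and $\varepsilon$. Together with (7) and (8), this gives
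$$\sup_{g\in G}\,\sup_{t\le T}\big|Y^g_t-Y_t^{0,z_0,u^g}\big|\to0\quad\text{in probability, as }(\varepsilon,z)\to(0,z_0).$$
Next, (7) bounds the difference quotients of $\Xi$ in $L^m$. By Fatou's lemma, $\Xi$ belongs almost surely to $W^{1,m}$ near $G$, and $\mathbb E\|\nabla\Xi\|^m_{L^m(G)}\le C$.

Using (4), we can therefore choose $O$, $\varepsilon_0$ and $C'$ so that, for $z\in O$ and $\varepsilon\le\varepsilon_0$, the following three properties hold together with probability at least $1/2$:

- all the paths $Y^g$, $g\in G$, stay in $K$;
- $\Xi$ satisfies (5), so that $\Xi(G)\supset B$;
- $\|\nabla\Xi\|_{L^m(G)}\le C'$.

**Step 2.** A continuous $W^{1,m}$ map between domains of $\mathbb R^D$, with $m>D$, satisfies $|\Xi(A')|\le\int_{A'}|\det\nabla\Xi|$ for every measurable set $A'$ [MM73]. Let $A\subset B$ and $A'=G\cap\Xi^{-1}(A)$. On the event of Step 1 we have $\Xi(A')=A$, and Hölder's inequality gives
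$$|A|\le\int_{A'}|\det\nabla\Xi|\le C|A'|^{1/2}.$$
Taking expectations and using (9),
$$c|A|^2\le\int_G\mathbb P\big(Y^g_T\in A,\ Y^g\text{ stays in }K\big)\,dg\le C_\varepsilon\,\mathbb P\big(Y^0_T\in A,\ Y^0\text{ stays in }K\big)^{1/2}.$$
As long as it stays in $K$, the path $Y^0$ is the rescaled solution of (1). Undoing the scaling gives (10). ∎

**Lemma 4** (Irreducibility). *For almost every $z\in\mathcal I$ there is $\varepsilon_z>0$ with the following property. For every $\varepsilon<\varepsilon_z$, there is a nonempty open interval of times $t$ such that $P_t(z,A)>0$ for all $A\subset B_\varepsilon$ with $|A|>0$.*

*Proof.* Let $z=(q,p)$, with $q$ as in Lemma 2. There is a control whose trajectory from $(q,0)$ is collision-free and lies in $O$ during a compact time interval $J$ with nonempty interior. Let $K$ be a compact collision-free neighborhood of this trajectory.

The rescaled initial state $(q,\varepsilon p)$ tends to $(q,0)$ as $\varepsilon\to0$. By (7) and (8), for small $\varepsilon$, the controlled solution of (6) stays in $K$ and lies in $O$ throughout $J$ with positive probability. By (9), so does the uncontrolled solution. Hence $P_t(z,O_\varepsilon)>0$ for $t\in\varepsilon J$. We conclude with the Markov property and Lemma 3. ∎

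### 4.2 Application of Harris' theorem

A solution of (1) started in $E_0$ is the Hamiltonian trajectory, and it stays in $E_0$. Since $\mu$ is an invariant probability measure, $\mu_+$ is invariant too.

A solution that never enters $\mathcal I$ is Hamiltonian. Therefore a global solution started in $E_+$ enters $\mathcal I$. As $\mathcal I$ is open, the solution lies in $\mathcal I$ at some rational time.

**Lemma 5.** *Let $\tau>0$. Every $h\in L^2(\mu_+)$ with $P_\tau h=h$ is constant.*

*Proof.* The map $t\mapsto P_th$ is continuous and $\tau$-periodic. Let $\chi$ be its Fourier coefficient of frequency $\theta\in\frac{2\pi}\tau\mathbb Z$. Then $P_t\chi=e^{i\theta t}\chi$. Expanding the square, we find
$$\mathbb E_{\mu_+}\big|\chi(Z_t)-e^{i\theta t}\chi(Z_0)\big|^2=0.\tag{11}$$
So, for almost every $z\in\mathcal I$ and all rational $t$, the measure $P_t(z,\cdot)$ is carried by $\{\chi=e^{i\theta t}\chi(z)\}$. By Lemma 4, for all $\varepsilon<\varepsilon_z$ and all rational $t$ in some interval,
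$$\chi=e^{i\theta t}\chi(z)\quad\text{almost everywhere on }B_\varepsilon .$$
If $\theta\ne0$, varying $t$ shows that $\chi(z)=0$. If $\theta=0$, we compare two points $z$ and $z'$, using the same $\varepsilon<\min(\varepsilon_z,\varepsilon_{z'})$, and obtain $\chi(z)=\chi(z')$.

Thus $\chi$ is almost everywhere constant on $\mathcal I$, and this constant is zero if $\theta\ne0$. The process visits $\mathcal I$ at a rational time, so (11) extends the conclusion to $E_+$. Hence $h$ is equal to its coefficient of frequency zero, which is constant. ∎

We use Harris' theorem in the following form.

**Theorem 5** (Harris). *Let $P$ be a $\varphi$-irreducible, aperiodic Markov kernel on a standard Borel space, with invariant probability measure $\pi$.*

1. *For $\pi$-almost every $z$, $\|P^n(z,\cdot)-\pi\|_{\mathrm{TV}}\to0$.*
2. *If some power of $P$ has norm less than $1$ on $L^2_0(\pi)$, then this convergence is geometric, with a rate independent of $z$.*

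*Proof.* See [RR04, Theorem 4] for the first point and [KM12] for the second. ∎

*Proof of Theorem 2.* Ergodicity follows from Lemma 5. Put $\tau=\varepsilon_0T$. Let $E_H$ be the set of states from which, almost surely, the solution is global and $(Z_{n\tau})_n$ visits $O_{\varepsilon_0}$ infinitely often. This set is absorbing for $P_\tau$. By Lemma 5 and Birkhoff's theorem, $\mu_+(E_H)=1$.

By Lemma 3, the chain restricted to $E_H$ is irreducible with respect to the Lebesgue measure on $B_{\varepsilon_0}$. It is aperiodic, because the indicator of a cyclic class of period $k>1$ would be a nonconstant invariant function of $P_{k\tau}$.

Theorem 5 gives the convergence along the times $n\tau$. This suffices, since the distance to $\mu_+$ is nonincreasing in $t$. ∎

### 4.3 The packing criterion

*Proof of Theorem 3.* (1) If $U$ is short-range, a state of $E_0$ follows a straight line that avoids $\mathcal I$. For almost every $p$ this line is dense in $\mathcal Q$, so $E_0$ is a null set.

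(2) If $r_N\le1$, every state outside $\mathcal I$ has $r_{ij}=1$ for some pair. Again $E_0$ is a null set.

(3) Choose $1<r_*<\min(r_N,L/2)$. Let $v$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[r_*,\infty)$. Put $U=\sum_{i<j}v(r_{ij})$.

The open set $\{|p|^2/2+U<1\}$ is nonempty, because $r_*<r_N$. It is invariant under the Hamiltonian flow and disjoint from $\mathcal I$, so it lies in $E_0$. Hence $0<\mu(E_+)<1$. ∎

## 5 Exponential stability at high density

Until the last proof, we work under the hypotheses of Theorem 4(1). We write $\omega_{ij}=\omega(r_{ij})$.

Let $\Phi_t$ be the flow of the Hamiltonian $|p|^2/2+U_0$, and let $X$ be its vector field, which is globally Lipschitz. Let $\mu_0$ be the corresponding Gibbs measure. The density $d\mu/d\mu_0$ is bounded above and below.

We denote by $\Pi_{ij}$ the operator that resamples the relative velocity of a pair:
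$$\Pi_{ij}\phi(q,p)=\mathbb E\,\phi\big(q,\ p+\iota_{ij}(\zeta-p_{ij}/2)\big),\qquad\zeta\sim\mathcal N(0,I/2).$$
It is a conditional expectation for both $\mu$ and $\mu_0$.

The next lemma says that a function whose norm hardly decays is almost invariant under resampling, and is almost transported by $\Phi_t$.

**Lemma 6.** *Let $f$ be real with $\|f\|\le1$. Put $f_t=P_tf$ and $\Delta_t=\|f\|^2-\|f_t\|^2$. For all bounded Lipschitz functions $\phi$,*
$$\int_0^t\|\omega_{ij}(f_s-\Pi_{ij}f_s)\|^2\,ds\le C\Delta_t,\tag{12}$$
$$\Big|\int(\phi\circ\Phi_t)f_t^2\,d\mu_0-\int\phi f^2\,d\mu_0\Big|\le C_t\|\phi\|_{W^{1,\infty}}\sqrt{\Delta_t}.\tag{13}$$

*Proof.* In the approximation of Section 2, we keep $U_0$ and apply the same cutoff and the same mollifier to $\omega$ and to the $V_{ij}'$. This preserves the bound $|V'_{ij}|\le C\omega$, and $U^n\to U$ uniformly.

For $f\in\mathcal C_c^\infty$, the approximate semigroups applied to $f$ converge boundedly and almost everywhere. By density, it is therefore enough to treat smooth coefficients and smooth $f$ and $\phi$, provided that the constants are uniform.

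In that case, put $\mathcal D_s=\sum_{i<j}\|\sigma_{ij}^\top\nabla_pf_s\|^2$. The energy identity reads $\Delta_t=2\int_0^t\mathcal D_s\,ds$. Since $\kappa>0$,
$$|\sigma_{ij}^\top\nabla_pf|\ge\min(1,\kappa)\,\omega_{ij}\,|\iota_{ij}^\top\nabla_pf|.$$
So (12) follows from the Gaussian Poincaré inequality.

For (13), we write the backward equation as
$$\partial_sf_s=Xf_s-\sum V_{ij}'\,\iota_{ij}e_{ij}\cdot\nabla_pf_s+\sum(\nabla_p-p)\cdot\big(\sigma_{ij}\sigma_{ij}^\top\nabla_pf_s\big).$$
In $L^2(\mu_0)$, the operator $X$ is skew-symmetric and the last operator is symmetric. The middle term is bounded by $C\sum|\sigma_{ij}^\top\nabla_pf_s|$. The function $\phi_s=\phi\circ\Phi_s$ solves $\partial_s\phi_s=X\phi_s$, so the terms containing $X$ cancel and
$$\Big|\frac d{ds}\int\phi_sf_s^2\,d\mu_0\Big|\le C\|\phi_s\|_{W^{1,\infty}}\big(\mathcal D_s+\sqrt{\mathcal D_s}\big).$$
Integrating in $s$ and using $\Delta_t\le1$ gives (13). ∎

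*Proof of Theorem 4(1).* It suffices to show that some $P_n$ has norm less than $1$ on $L^2_0$. The first estimate then follows from the semigroup property. The second follows from Theorem 5(2), applied to the chain in the proof of Theorem 2.

Suppose, on the contrary, that there are real functions $f^n\in L^2_0$ with $\|f^n\|=1$ and $\|P_nf^n\|^2\ge1-1/n$. Put
$$f^n_t=P_tf^n,\qquad\nu_n=\Big(\frac1n\int_0^n(f^n_t)^2\,dt\Big)\mu_0 .$$
For $n\ge2$, the masses of the $\nu_n$ lie between two positive constants. Moreover, as $n\to\infty$:

- **(a)** $\int\omega_{ij}^2(\phi-\Pi_{ij}\phi)\,d\nu_n\to0$, uniformly over $\|\phi\|_\infty\le1$;
- **(b)** for each $s\ge0$, $\int(\phi\circ\Phi_s-\phi)\,d\nu_n\to0$, uniformly over $\|\phi\|_{W^{1,\infty}}\le1$.

Property (a) follows from (12), the Cauchy–Schwarz inequality and the identity
$$\int\omega_{ij}^2(\phi-\Pi_{ij}\phi)(\Pi_{ij}f)^2\,d\mu_0=0.$$
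Property (b) follows by applying (13) to $f^n_t$ and averaging over $t\in[0,n-s]$.

We will show that $(\nu_n)$ is tight and that its limit charges the set of Lemma 3. The minoration will then give a contradiction.

**Step 1: tightness.** Suppose that $(\nu_n)$ is not tight. Along a subsequence, there are a pair $(k,l)$ and numbers $R_n\to\infty$ such that $\nu_n(|p_{kl}|\ge2R_n)$ is bounded away from zero. Put
$$\psi_n=\min\big(1,(|p_{kl}|/R_n-1)_+\big),\qquad\nu_n'=\psi_n\nu_n .$$
The measures $\nu_n'$ also satisfy (a) and (b). For (b), we apply it to $\nu_n$ and $\phi\psi_n$, and use $|\psi_n\circ\Phi_s-\psi_n|\le Cs/R_n$. For (a), we apply it to $\nu_n$ and $(\phi-\Pi_{ij}\phi)\psi_n$, and use
$$\big|\Pi_{ij}[(\phi-\Pi_{ij}\phi)\psi_n]\big|\le2\|\phi\|_\infty\,\Pi_{ij}|\psi_n-\Pi_{ij}\psi_n|\le C\|\phi\|_\infty/R_n .$$

Call a pair $(i,j)$ *active* if $\liminf_n\int\omega_{ij}^2\,d\nu_n'>0$. Since $r_N<1$, the function $\sum\omega_{ij}^2$ is bounded below by a positive constant. After extracting a subsequence, some pair is therefore active.

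We claim that if $(i,j)$ is active, then so is $(i,m)$ for every $m\notin\{i,j\}$. The force $\nabla U_0$ is bounded. So we can fix $s>0$ such that, for every initial state, the relative position of $i$ and $m$ under $\Phi_s$ is within $1/4$ of $q_{im}+sp_{im}$.

Under the resampling $\Pi_{ij}$, the velocity $p_{im}$ is Gaussian with covariance $I/2$. Whatever its mean, $q_{im}+sp_{im}$ then has a density on $\mathbb T$ that is bounded below by a fixed positive constant. Hence $\Pi_{ij}(\omega_{im}^2\circ\Phi_s)\ge c>0$ everywhere. By (b) and then (a),
$$\int\omega_{im}^2\,d\nu_n'\ge c'\int\omega_{ij}^2\,(\omega_{im}^2\circ\Phi_s)\,d\nu_n'-o(1)\ge cc'\int\omega_{ij}^2\,d\nu_n'-o(1).$$
This proves the claim. Applying it at most twice, we see that $(k,l)$ is active.

On the other hand, $\phi_n=\mathbf 1_{|p_{kl}|\ge R_n}$ equals $1$ on the support of $\nu_n'$, while $\Pi_{kl}\phi_n\to0$ uniformly. By (a), $\int\omega_{kl}^2\,d\nu_n'\to0$, which is a contradiction.

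**Step 2: the support of the limit.** Along a subsequence, $\nu_n$ converges weakly to a nonzero measure $\nu$. Let $\mathcal S$ be its support. By (b), $\mathcal S$ is forward invariant under $\Phi_s$. By (a),
$$\int\omega_{ij}^2\,\phi\,d\nu=\int\omega_{ij}^2\,\Pi_{ij}\phi\,d\nu$$
for bounded continuous $\phi$. Therefore, if $(q,p)\in\mathcal S$ and $r_{ij}<1$, then $(q,p+\iota_{ij}y)\in\mathcal S$ for all $y\in\mathbb R^d$.

Let $\mathcal S_0$ be the set of limits, as $\varepsilon\to0$, of families $(q^\varepsilon,\varepsilon p^\varepsilon)$ with $(q^\varepsilon,p^\varepsilon)\in\mathcal S$. This set is closed and contains a point $(q,0)$. It is invariant under forward free flight. It is also invariant under $p\mapsto p+\iota_{ij}y$ wherever $r_{ij}<1$.

At the point $(q,0)$, some pair has $r_{ij}<1$. Adding $\iota_{ij}y$ with $y$ irrational makes all the $p_{im}$, $m\neq i$, irrational. A flight then brings $i$ within range of any chosen particle $m$. There we may add any $\iota_{im}y'$, and for almost every $y'$ all the relative velocities of $i$ remain irrational.

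The spaces $\iota_{im}\mathbb R^d$, $m\ne i$, span $\mathcal P$. So almost every velocity $p$ is reached in this way, and for almost every $p$ a last flight is dense in $\mathcal Q$. Thus $\mathcal S_0=E$.

In particular $z_0\in\mathcal S_0$, and we can fix $\varepsilon\le\varepsilon_0$ such that
$$\nu(O_\varepsilon)>0.\tag{14}$$

**Step 3: conclusion.** By Theorems 2 and 3 and dominated convergence,
$$\beta_t:=\int\|P_t(z,\cdot)-\mu\|_{\mathrm{TV}}\,\mu(dz)\to0.$$
Splitting $f^n$ at the level $|f^n|=R$ gives $\|f^n_t\|_{L^1(\mu)}\le2R\beta_t+2/R$, for every $R>0$. Hence $\|f^n_t\|_{L^1(\mu)}\to0$ as $n\to\infty$, uniformly in $t\ge\sqrt n$.

Put $\tau=\varepsilon T$ and let $t\in[\sqrt n,n-\tau]$. For large $n$, the set $\{|f^n_t|\le1\}$ fills at least half of $B_\varepsilon$. By Lemma 3, it has $P_\tau(z,\cdot)$-measure at least some $c>0$, for all $z\in O_\varepsilon$. Therefore
$$\frac1n\ge\|f^n_t\|^2-\|f^n_{t+\tau}\|^2=\iint\big(f^n_t(z')-f^n_{t+\tau}(z)\big)^2P_\tau(z,dz')\,\mu(dz)\ge c\int_{O_\varepsilon}\big(|f^n_{t+\tau}|-1\big)_+^2\,d\mu .$$
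Since $x^2\le4(|x|-1)_+^2+2|x|$ for all real $x$, it follows that $\int_{O_\varepsilon}(f^n_{t+\tau})^2\,d\mu\to0$, uniformly in such $t$.

The remaining times make up a vanishing fraction of $[0,n]$, so $\nu_n(O_\varepsilon)\to0$. As $O_\varepsilon$ is open, this contradicts (14). ∎

It remains to treat low densities.

*Proof of Theorem 4(2).* Since $r_N>1$, there is a ball in $\mathcal Q$, of some radius $2\eta$, on which all $r_{ij}>1$. Let $A_t$ be the set of states with $q$ in the concentric ball of radius $\eta$ and $|p|<\eta/t$.

From any $z\in A_t$, the motion is a free flight up to time $t$. So $P_t(z,\cdot)$ is a Dirac mass, and its distance to $\mu$ is $1$. Since $\mu(A_t)\ge c\,t^{-d(N-1)}$ for $t\ge1$, the lower bound follows.

This free flight maps $A_t$ onto a set $A_t'$, and it preserves $\mu$ there. Any $f\in L^2_0$ supported in $A_t'$ thus satisfies $\|P_tf\|\ge\|f\|$. ∎

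## References

[AS05] A. Agrachev, A. Sarychev. Navier–Stokes equations: controllability by means of low modes forcing. *J. Math. Fluid Mech.* 7 (2005).

[BS13] É. Bernard, F. Salvarani. On the exponential decay to equilibrium of the degenerate linear Boltzmann equation. *J. Funct. Anal.* 265 (2013).

[EW95] P. Español, P. Warren. Statistical mechanics of dissipative particle dynamics. *Europhys. Lett.* 30 (1995).

[EW17] P. Español, P. Warren. Perspective: Dissipative particle dynamics. *J. Chem. Phys.* 146 (2017).

[FS21] C. Fonte, V. Schmutz. Long time behavior of an age and leaky memory-structured neuronal population equation. arXiv:2106.11110 (2021).

[GHM18] N. Glatt-Holtz, D. Herzog, J. Mattingly. Scaling and saturation in infinite-dimensional control problems with applications to stochastic partial differential equations. *Ann. PDE* 4 (2018).

[GW97] R. Groot, P. Warren. Dissipative particle dynamics: bridging the gap between atomistic and mesoscopic simulation. *J. Chem. Phys.* 107 (1997).

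[HK92] P. Hoogerbrugge, J. Koelman. Simulating microscopic hydrodynamic phenomena with dissipative particle dynamics. *Europhys. Lett.* 19 (1992).

[HL15] D. Han-Kwan, M. Léautaud. Geometric analysis of the linear Boltzmann equation I. Trend to equilibrium. *Ann. PDE* 1 (2015).

[JPK08] C. Junghans, M. Praprotnik, K. Kremer. Transport properties controlled by a thermostat: an extended dissipative particle dynamics thermostat. *Soft Matter* 4 (2008).

[KM12] I. Kontoyiannis, S. Meyn. Geometric ergodicity and the spectral gap of non-reversible Markov chains. *Probab. Theory Related Fields* 154 (2012).

[LS15] B. Leimkuhler, X. Shang. On the numerical treatment of dissipative particle dynamics and related systems. *J. Comput. Phys.* 280 (2015).

[MBE97] C. Marsh, G. Backx, M. Ernst. Static and dynamic properties of dissipative particle dynamics. *Phys. Rev. E* 56 (1997).

[MM73] M. Marcus, V. Mizel. Transformations by functions in Sobolev spaces and lower semicontinuity for parametric variational problems. *Bull. Amer. Math. Soc.* 79 (1973).

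[MSH02] J. Mattingly, A. Stuart, D. Higham. Ergodicity for SDEs and approximations: locally Lipschitz vector fields and degenerate noise. *Stochastic Process. Appl.* 101 (2002).

[RR04] G. Roberts, J. Rosenthal. General state space Markov chains and MCMC algorithms. *Probab. Surv.* 1 (2004).

[SDK03] T. Soddemann, B. Dünweg, K. Kremer. Dissipative particle dynamics: a useful thermostat for equilibrium and nonequilibrium molecular dynamics simulations. *Phys. Rev. E* 68 (2003).

[Sto17] G. Stoltz. Stable schemes for dissipative particle dynamics with conserved energy. *J. Comput. Phys.* 340 (2017).

[SY06] T. Shardlow, Y. Yan. Geometric ergodicity for dissipative particle dynamics. *Stoch. Dyn.* 6 (2006).
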